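\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\realR}{\mathbb{R}}
\newcommand{\dL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\fGUE}{f_{\mathrm{GUE}}}

\begin{document}

\title{A short proof of geodesic rigidity in the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu proved that if a geodesic in the directed landscape is conditioned to have a large length $L$, then its location and its partial length at an intermediate time are asymptotically independent Gaussians, on the scales $L^{-1/4}$ and $L^{1/4}$. We give a short probabilistic proof, including the locally uniform convergence of the conditional density. It replaces the exact formula for the geodesic and its steepest descent analysis by one Brownian resampling on a fixed interval.
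\end{abstract}

\section{Introduction}

The directed landscape \cite{DOV} is the scaling limit of the solvable last passage percolation models \cite{DV-LIS}, and conjecturally of the whole Kardar-Parisi-Zhang universality class. A number of works ask how its geodesics, and their discrete counterparts, react when a passage time is forced to be large.

For exponential last passage percolation, Basu and Ganguly \cite{BG} showed that such a conditioning lowers the transversal exponent from $2/3$ to $1/2$. For the directed landscape, Liu \cite{Liu-rigid} found the joint limit law of the location and the partial length of the geodesic at one time. Liu and Wang \cite{LW} conjectured that, as processes, these two quantities converge to independent Brownian bridges. Ganguly, Hegde and Zhang \cite{GHZ} proved a Brownian bridge limit for the location, and Liu, Ma and Tripathi \cite{LMT} studied the geodesic near its endpoints.

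The purpose of this paper is to give a simpler proof of the theorem of \cite{Liu-rigid}. We keep the notation used there. Let $\dL(x,r;y,t)$ be the directed landscape and let $\Pi:[0,1]\to\realR$ be its almost surely unique geodesic from $(0,0)$ to $(0,1)$. Put $\dL(s)=\dL(0,0;\Pi(s),s)$. The total length $\dL(1)$ has the GUE Tracy-Widom density $\fGUE$. For a fixed $s\in(0,1)$, consider the two profiles
\begin{equation}
A_1(y)=\dL(0,0;y,s),\qquad A_2(y)=\dL(y,s;0,1).
\end{equation}
All that we need to know about the geodesic is that
\begin{equation}
\label{eq:composition}
\dL(1)=\max_{y\in\realR}\,(A_1+A_2)(y)=(A_1+A_2)(\Pi(s)),\qquad \dL(s)=A_1(\Pi(s)).
\end{equation}
Conditioning on $\dL(1)=L$ means conditioning on $|\dL(1)-L|<\epsilon$ and then letting $\epsilon\downarrow0$.

\begin{thm}[Rigidity of the geodesic, {\cite[Theorem 1.1]{Liu-rigid}}]
\label{thm:rigidity}
Fix $s\in(0,1)$ and real numbers $x_1<x_2$ and $\ell_1<\ell_2$. Then
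\begin{equation}
\label{eq:main}
\begin{split}
&\lim_{L\to\infty}\prob\left(\frac{2L^{1/4}\Pi(s)}{\sqrt{s(1-s)}}\in(x_1,x_2),\ \frac{\dL(s)-sL}{\sqrt{s(1-s)}L^{1/4}}\in(\ell_1,\ell_2)\:\Bigg\vert\:\dL(1)=L\right)\\
&=\int_{x_1}^{x_2}\int_{\ell_1}^{\ell_2}\frac{1}{2\pi}e^{-\frac12(\xi^2+\ell^2)}\,\rd\ell\,\rd\xi.
\end{split}
\end{equation}
Moreover, the conditional joint density of the two rescaled variables converges to $\frac1{2\pi}e^{-\frac12(\xi^2+\ell^2)}$, uniformly for $(\xi,\ell)$ in compact sets.
\end{thm}

\begin{rmk}
Let $f_i(x,\cdot)$ be the density of $A_i(x)$, which is a shifted and rescaled Tracy-Widom density. We show that in the relevant range the density of $(\Pi(s),\dL(s),\dL(1)-\dL(s))$ at $(x,a_1,a_2)$ is asymptotic to
\begin{equation*}
8L\,f_1(x,a_1)f_2(x,a_2),\qquad L=a_1+a_2.
\end{equation*}
Both Gaussians come from the Taylor expansion of the Tracy-Widom tail in $f_1f_2$. The factor $8L=\frac12(4\sqrt L)^2$ is half the product of the slopes with which $A_1+A_2$ descends on the two sides of its peak.
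\end{rmk}

The proof in \cite{Liu-rigid} starts from the formula of \cite{Liu-formula} for the above density, a double series of multiple contour integrals. It evaluates the first term by steepest descent and bounds all the others. The probabilistic work closest to ours is \cite{GHZ}. Its theorem describes the whole path, but it concerns the location alone and conditions on $\dL(1)>L$. Its one-point argument also uses the two profiles and the Brownian Gibbs property. It discretizes the location and the heights of the peak, and relies on the estimates of Ganguly and Hegde \cite{GH} for the tent shape of a conditioned profile.

Our argument uses no result of these four papers. We resample $A_1$ and $A_2$ on $[-1,1]$ and make two observations. First, the classical decomposition of a Brownian bridge at its maximum expresses the joint density as one expectation, so no discretization is needed. Second, the slopes in this expectation can be read off from the one-point densities, because ratios of nearby values of $f_i$ are asymptotically their exponential moments. So no shape theorem is needed either. The inputs from outside are the Tracy-Widom tail and standard unconditional facts about the Airy line ensemble and the Brownian bridge.

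Several ideas are borrowed. Splitting the two profiles near a geodesic into a Bessel sum and a Brownian difference is due to Dauvergne, Sarkar and Vir\'ag \cite{DSV}. The shear argument for \eqref{eq:far} is the one used for tightness in \cite{GHZ}. The slope $2\sqrt L$ of a conditioned profile, and the use of resampling to estimate one-point densities, appear in \cite{GH}. The second observation above is a relative of Tweedie's formula for Gaussian mixtures \cite{Efron}.

Section~\ref{sec:density} lists the inputs and derives the expression for the joint density. Section~\ref{sec:proof} finds its asymptotics and proves Theorem~\ref{thm:rigidity}.

\section{The joint density function}
\label{sec:density}

Write $s_1=s$, $s_2=1-s$ and $I=[-1,1]$. The letters $C,c$ denote positive constants which may depend on $s$ and change from line to line. The variance of a Brownian bridge means its quadratic variation per unit time.

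Let $\mathfrak A_1>\mathfrak A_2>\cdots$ be the parabolic Airy line ensemble. By the definition and the symmetries of $\dL$ \cite[Section 10]{DOV}, the profiles $A_1,A_2$ are independent, and $A_i$ has the law of $s_i^{1/3}\mathfrak A_1(s_i^{-2/3}\,\cdot)$. We enlarge the probability space so that it also carries the corresponding second lines $g_1,g_2$, with the pairs $(A_1,g_1)$ and $(A_2,g_2)$ independent. We use the following known facts.

\begin{enumerate}[(F1)]
\item \emph{Stationarity} \cite{PS}. The process $A_i(y)+y^2/s_i$ is stationary, $g_i(x)$ has no atoms, and $A_i(x)$ has the density
\begin{equation*}
f_i(x,a)=s_i^{-1/3}\fGUE\left(s_i^{-1/3}(a+x^2/s_i)\right).
\end{equation*}

\item \emph{Brownian Gibbs property} \cite{CH}. Given $g_i$ and the values of $A_i$ outside a bounded open interval, $A_i$ on that interval is a Brownian bridge of variance $2$ conditioned to stay above $g_i$.

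\item \emph{Two tail bounds.} Let $\omega_i$ be the larger of the oscillations of $A_i$ and $g_i$ on $I$. For $r>0$,
\begin{equation*}
\prob(\omega_i>r)\le Ce^{-cr^2},\qquad \prob(g_i(0)>s_ir)\le Ce^{-\frac83s_ir^{3/2}}.
\end{equation*}
The first bound follows from the modulus of continuity \cite[Theorem 1.5]{DV-bulk} and stationarity. The second follows from the bound on the two-point function of the Airy point process, see \cite[Lemma 2.1]{Dau}.

\item \emph{A Brownian bridge seen from its maximum} (\cite[Theorem 2]{PY}, see also \cite{AGP}). Let $S$ be a Brownian bridge of variance $4$ on $I$ with given endpoints, and let $\theta$ be its almost surely unique maximizer. Then
\begin{equation*}
\prob(\theta\in\rd x,\,S(\theta)\in\rd m)=\frac12\left(\frac{m-S(-1)}{1+x}\right)_+\left(\frac{m-S(1)}{1-x}\right)_+\prob(S(x)\in\rd m)\,\rd x.
\end{equation*}
Given $(\theta,S(\theta))=(x,m)$, the restrictions of $m-S$ to $[-1,x]$ and $[x,1]$ are independent three-dimensional Bessel bridges. That is, each is the norm of a Brownian bridge in $\realR^3$, of variance $4$ in each coordinate, which vanishes at $x$.
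\end{enumerate}

We now introduce the quantities that enter the joint density. Let $\cF_i$ be generated by $g_i$ and by $A_i(y)$, $|y|\ge1$, and let $\cF=\cF_1\vee\cF_2$. Put
\begin{equation*}
N=\sup_{|y|\ge1}(A_1+A_2)(y).
\end{equation*}
Given $\cF$, let $B_1,B_2$ be independent Brownian bridges of variance $2$ on $I$ with $B_i(\pm1)=A_i(\pm1)$. From now on $|x|<1/2$ and $a_1,a_2\in\realR$. Define the slopes
\begin{equation}
u_i=\frac{a_i-A_i(-1)}{1+x},\qquad v_i=\frac{a_i-A_i(1)}{1-x},
\end{equation}
and set
\begin{equation}
\kappa=\frac12(u_1+u_2)_+(v_1+v_2)_+,\qquad w_i=1+|u_i|+|v_i|.
\end{equation}
Given $\cF$, the density of $B_i(x)$ at $a_i$ is
\begin{equation}
\label{eq:phi}
\varphi_i(x,a_i)=\frac{1}{\sqrt{2\pi(1-x^2)}}\exp\left(-\frac{(1+x)u_i^2+(1-x)v_i^2}{4}+\frac{(A_i(1)-A_i(-1))^2}{8}\right)\le1.
\end{equation}
Let $\tB_i$ be the bridge $B_i$ pinned to the value $a_i$ at time $x$. Let $\beta$ be a Brownian bridge in $\realR^2$, of variance $4$ in each coordinate, pinned to $0$ at the times $-1,x,1$. We take $\tB_1,\tB_2,\beta$ independent given $\cF$, and put
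\begin{equation}
Y=a_1+a_2-\tB_1-\tB_2,\qquad \Delta=\frac12\left(\sqrt{Y^2+|\beta|^2}-Y\right)\ge0.
\end{equation}
Finally we define the avoidance probabilities, in which the inequalities are required on all of $I$:
\begin{equation}
Z_i=\prob(B_i>g_i\mid\cF),\qquad R_i=\prob(\tB_i>g_i\mid\cF),\qquad R=\prob(\tB_i-\Delta>g_i\text{ for }i=1,2\mid\cF).
\end{equation}
We usually omit the arguments $x,a_1,a_2$. Note that $u_i,v_i,w_i,\varphi_i,Z_i,R_i$ are $\cF_i$-measurable and that $Z_i>0$.

By (F2), the conditional density of $A_i(x)$ given $\cF_i$ is
\begin{equation*}
q_i=\varphi_iR_i/Z_i.
\end{equation*}
The factor $R_i$ is nondecreasing in $a_i$, since raising the pinned value raises the whole bridge. Hence for $0\le h\le1/w_i$,
\begin{equation*}
q_i(x,a_i+h)\ge q_i(x,a_i)\exp\left(-\frac{(u_i+v_i)h}{2}-\frac{h^2}{2(1-x^2)}\right)\ge\frac14q_i(x,a_i).
\end{equation*}
Integrating over $h$, we bound the density by a probability:
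\begin{equation}
\label{eq:q_bound}
q_i\le4w_i\,\prob\left(a_i\le A_i(x)\le a_i+1\mid\cF_i\right).
\end{equation}
Also $\kappa\le2w_1^2w_2^2$, and $\Delta\ge0$ gives $R\le R_1R_2$. Therefore
\begin{equation}
\label{eq:product_bound}
\kappa\,\varphi_1\varphi_2\frac{R}{Z_1Z_2}\le2\,(w_1^2q_1)(w_2^2q_2).
\end{equation}

\begin{prop}
\label{prop:density}
On $(-\frac12,\frac12)\times\realR^2$, the triple $(\Pi(s),\dL(s),\dL(1)-\dL(s))$ has the continuous density
\begin{equation}
\label{eq:density}
\rho(x,a_1,a_2)=\E\left[\kappa\,\varphi_1\varphi_2\frac{R}{Z_1Z_2};\ N<a_1+a_2\right].
\end{equation}
Moreover, $\E[q_i(x,a_i)]=f_i(x,a_i)$ at every point.
\end{prop}

\begin{proof}
Condition on $\cF$. The processes $S=B_1+B_2$ and $D=B_1-B_2$ are independent bridges of variance $4$. Let $\theta$ be the maximizer of $S$. By (F4) and independence, the density of $(\theta,S(\theta),D(\theta))$ is $\kappa$ times that of $(S(x),D(x))$. Thus $(\theta,B_1(\theta),B_2(\theta))$ has the density $\kappa\varphi_1\varphi_2$.

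Given that this triple equals $(x,a_1,a_2)$, the processes $S$ and $D$ are still independent. The first has the law of $a_1+a_2-\sqrt{Y^2+|\beta|^2}$ by (F4), because $(Y,\beta)$ is a Brownian bridge in $\realR^3$ pinned to $0$ at $x$. The second has the law of $\tB_1-\tB_2$, which is independent of $(Y,\beta)$. So $(B_1,B_2)$ has the conditional law of $(\tB_1-\Delta,\tB_2-\Delta)$.

By (F2), the law of $(A_1,A_2)$ on $I$ is that of $(B_1,B_2)$ weighted by $\mathbf 1\{B_1>g_1,B_2>g_2\}/(Z_1Z_2)$. Hence the maximizer of $A_1+A_2$ on $I$ and the two heights there have the joint density $\kappa\varphi_1\varphi_2R/(Z_1Z_2)$. In particular, the maximum over $I$ almost surely differs from $N$. If it is larger than $N$, this maximizer is $\Pi(s)$, and otherwise $\Pi(s)\notin I$. Taking expectations proves that \eqref{eq:density} is a density of the triple.

It remains to show that $\rho$ and $\E[q_i]$ are continuous, since $\E[q_i]=f_i$ holds for almost every $a_i$. Build $\tB_i$ and $\beta$ by rescaling a fixed family of standard bridges, so that they depend continuously on $(x,a_1,a_2)$ in the uniform norm. By \eqref{eq:q_bound} and \eqref{eq:product_bound}, the integrands are locally dominated by a polynomial in the variables $|A_i(\pm1)|$, which have all moments. By dominated convergence, it suffices to show that at each fixed $(x,a_1,a_2)$ the following ties have probability zero:
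\begin{equation*}
\min_I(\tB_i-g_i)=0,\qquad \min_I(\tB_i-\Delta-g_i)=0\ \text{ with }\kappa>0,\qquad N=a_1+a_2.
\end{equation*}
A Brownian bridge, pinned or not, is the sum of $\gamma\psi$ and an independent process. Here $\gamma$ is its integral, a Gaussian variable, and $\psi$ is deterministic, continuous, and positive except at the times where the bridge is fixed. If $F$ is continuous on a compact set and nonzero wherever $\psi=0$, then $\min(F+\gamma\psi)$ vanishes for at most one value of $\gamma$. For the first tie we apply this to $\tB_i$, and for the second to $\tB_1-\tB_2$ given $(Y,\beta)$. In both cases the function to be minimized is positive at $\pm1$, and at $x$ it equals $a_i-g_i(x)$, which is almost surely nonzero. For the third, note that $(A_1+A_2)(y)\to-\infty$ as $|y|\to\infty$ by (F1) and (F3), so $N$ is attained on $\{1\le|y|\le n\}$ for some integer $n$. For each $n$ we apply the same argument on this set, using (F2) for $A_1$ on $(-n-1,n+1)$.
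\end{proof}

\section{Proof of Theorem~\ref{thm:rigidity}}
\label{sec:proof}

We write $U\approx V$ if $U/V\to1$ as $L\to\infty$. The right tail of the Tracy-Widom distribution satisfies \cite{TW,BBD}
\begin{equation}
\label{eq:TW}
\fGUE(L)\approx\frac{1}{8\pi L}e^{-\frac43L^{3/2}},\qquad \prob(\dL(1)\ge L)\approx\frac{1}{16\pi L^{3/2}}e^{-\frac43L^{3/2}}.
\end{equation}
We work in the window
\begin{equation}
\label{eq:window}
|x|\le KL^{-1/4},\qquad |a_i-s_iL|\le KL^{1/4},\quad i=1,2,
\end{equation}
where $K$ is arbitrary but fixed. All estimates below hold for large $L$, uniformly in this window, with constants that may depend on $K$. Write $b_i=a_i-s_iL$. Inserting \eqref{eq:TW} in (F1) and expanding the power $3/2$ to second order, we find
\begin{equation}
\label{eq:f_expansion}
f_i(x,a_i)\approx\frac{1}{8\pi s_iL}\exp\left(-\frac43s_iL^{3/2}-2\sqrt L\,b_i-\frac{2\sqrt L\,x^2}{s_i}-\frac{b_i^2}{2s_i\sqrt L}\right).
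\end{equation}

We will prove that
\begin{equation}
\label{eq:factorization}
\rho(x,a_1,a_2)\approx8L\,f_1(x,a_1)f_2(x,a_2)\qquad\text{when }a_1+a_2=L.
\end{equation}
This implies the theorem. Indeed, set
\begin{equation*}
x=\tfrac12\sqrt{s(1-s)}\,L^{-1/4}\xi,\qquad b_1=-b_2=\sqrt{s(1-s)}\,L^{1/4}\ell,
\end{equation*}
a change of variables with Jacobian $s(1-s)/2$. Since $\rho$ and $\fGUE$ are continuous, the limit $\epsilon\downarrow0$ defining the conditional probability in \eqref{eq:main} exists for every large $L$. It is the integral over $(x_1,x_2)\times(\ell_1,\ell_2)$ of the conditional density
\begin{equation*}
\frac{s(1-s)}{2}\cdot\frac{\rho(x,a_1,a_2)}{\fGUE(L)}
\approx\frac{s(1-s)}{2}\cdot\frac{8L\cdot8\pi L}{64\pi^2s(1-s)L^2}\,e^{-\frac12(\xi^2+\ell^2)}
=\frac1{2\pi}e^{-\frac12(\xi^2+\ell^2)}.
\end{equation*}
Here we used \eqref{eq:TW}, \eqref{eq:f_expansion}, \eqref{eq:factorization} and $\frac1{s_1}+\frac1{s_2}=\frac1{s(1-s)}$. The convergence is uniform for $(\xi,\ell)$ in compact sets, which gives both assertions.

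\bigskip

To prove \eqref{eq:factorization}, we introduce the events
\begin{equation}
G_i=\left\{|A_i(y)-s_iL|\le2L^{4/5}\text{ for }y=\pm1,\quad \max_Ig_i\le\tfrac34s_iL\right\}\in\cF_i,\qquad G=G_1\cap G_2.
\end{equation}
They do not depend on $x$, $a_i$ or $K$. On $G_i$ we have $w_i\le CL^{4/5}\le L$. The first of the next two lemmas says that the second lines can be ignored, and the second one evaluates the slopes.

\begin{lm}
\label{lm:floor}
We have
\begin{equation}
\label{eq:bad}
\E[w_i^2q_i;\,G_i^c]\le e^{-cL^{3/2}}f_i.
\end{equation}
Furthermore, $Z_i,R_i\to1$ uniformly on $G_i$, and $R\to1$ uniformly on $G$. Consequently,
\begin{equation}
\label{eq:mixture}
\E[\varphi_i(x,a_i);\,G_i]\approx f_i(x,a_i).
\end{equation}
\end{lm}

\begin{lm}
\label{lm:slope}
We have $\E[\kappa\,\varphi_1\varphi_2;\,G]\approx8Lf_1f_2$.
\end{lm}

We first deduce \eqref{eq:factorization} from these lemmas. By \eqref{eq:bad} and $\E[q_i]=f_i$, we have $\E[w_i^2q_i]\le2L^2f_i$. So by \eqref{eq:product_bound}, \eqref{eq:bad} and the independence of $\cF_1$ and $\cF_2$, the event $G^c$ contributes at most $8L^2e^{-cL^{3/2}}f_1f_2$ to \eqref{eq:density}. On $G$ we have $R/(Z_1Z_2)\to1$ and $\kappa\varphi_1\varphi_2\le2L^2$. Lemma~\ref{lm:slope} now gives
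\begin{equation}
\label{eq:almost}
\rho=(1+o(1))\,8Lf_1f_2+\bigO\left(L^2\,\prob(N\ge L)\right).
\end{equation}
By (F1), the process $y\mapsto(A_1+A_2)(y+1)$ has the same law as
\begin{equation*}
y\mapsto(A_1+A_2)(y)-\frac{2y+1}{s(1-s)},
\end{equation*}
which is at most $\dL(1)-4$ for $y\ge0$, by \eqref{eq:composition}. The negative half-line is handled in the same way. Hence
\begin{equation}
\label{eq:far}
\prob(N\ge L)\le2\,\prob(\dL(1)\ge L+4)\le e^{-\frac43L^{3/2}-8\sqrt L}.
\end{equation}
When $a_1+a_2=L$, \eqref{eq:f_expansion} gives $f_1f_2\ge cL^{-2}e^{-\frac43L^{3/2}}$. The last term in \eqref{eq:almost} is therefore negligible, and \eqref{eq:factorization} follows.

\subsection{Proof of Lemma~\ref{lm:floor}}

Let $H$ be the intersection of $G_i^c$ and $\{a_i\le A_i(x)\le a_i+1\}$. By \eqref{eq:q_bound},
\begin{equation*}
\E[w_i^2q_i;\,G_i^c]\le4\,\E[w_i^3;\,H].
\end{equation*}
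On $H$ we have $w_i\le5+4\omega_i$. On $H$ we also have $\omega_i>L^{4/5}$ or $g_i(0)>\frac23s_iL$, since otherwise $G_i$ would occur. As $\frac83(\frac23)^{3/2}>1.45$, the bounds (F3) yield
\begin{equation*}
\E[w_i^3;\,H]\le C\,\E[\omega_i^3;\,\omega_i>L^{4/5}]+L^3\,\prob\left(g_i(0)>\tfrac23s_iL\right)\le Ce^{-cL^{8/5}}+CL^3e^{-1.45s_iL^{3/2}}.
\end{equation*}
This proves \eqref{eq:bad}, because $f_i\ge e^{-1.4s_iL^{3/2}}$ by \eqref{eq:f_expansion}.

On $G_i$, the conditional means of $B_i$ and $\tB_i$ stay within $2L^{4/5}$ of $s_iL$. All our bridges have duration at most $2$. So with conditional probability tending to $1$ uniformly, $B_i$ and $\tB_i$ stay within $3L^{4/5}$ of $s_iL$, and $|\beta|\le L^{4/5}$ on $I$. If this happens for both values of $i$, then $\Delta\le|Y|+|\beta|\le8L^{4/5}$. Since $g_i\le\frac34s_iL$ on $G_i$, the claims about $Z_i$, $R_i$ and $R$ follow. Finally,
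\begin{equation*}
\E[\varphi_i;\,G_i]\approx\E[q_i;\,G_i]=f_i-\E[q_i;\,G_i^c]\approx f_i,
\end{equation*}
which is \eqref{eq:mixture}. \qed

\subsection{Proof of Lemma~\ref{lm:slope}}

Let $\Q_i$ be the probability measure on $\cF_i$ whose density with respect to $\prob$ is proportional to $\varphi_i(x,a_i)\mathbf 1_{G_i}$. By \eqref{eq:mixture} and independence, the lemma is equivalent to
\begin{equation}
\label{eq:kappa}
\E_{\Q_1\otimes\Q_2}[\kappa/L]\to8.
\end{equation}
Consider the two variables
\begin{equation*}
X_i=\frac{u_i+v_i}{2\sqrt L}-2,\qquad X_i'=\frac{u_i^2-v_i^2}{4L}.
\end{equation*}
Differentiating \eqref{eq:phi}, we get
\begin{equation*}
\partial_{a_i}\log\varphi_i=-\frac{u_i+v_i}{2},\qquad \partial_x\log\varphi_i=\frac{u_i^2-v_i^2}{4}+\frac{x}{1-x^2}.
\end{equation*}
The second derivatives satisfy $\partial_{a_i}^2\log\varphi_i=\bigO(1)$ and $\partial_x^2\log\varphi_i=\bigO(w_i^2)$, and $w_i^2=\bigO(L^{8/5})$ on $G_i$. By Taylor's formula, uniformly on $G_i$,
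\begin{equation}
\label{eq:ratios}
\frac{\varphi_i(x,a_i\mp L^{-1/2})}{\varphi_i(x,a_i)}\approx e^{\pm(X_i+2)},\qquad \frac{\varphi_i(x\pm L^{-1},a_i)}{\varphi_i(x,a_i)}\approx e^{\pm X_i'}.
\end{equation}
The shifted points lie in the window \eqref{eq:window} with $K+1$ in place of $K$. So by \eqref{eq:mixture} and \eqref{eq:f_expansion}, the $\Q_i$-expectations of the two left hand sides in \eqref{eq:ratios} are asymptotic to
\begin{equation*}
\frac{f_i(x,a_i\mp L^{-1/2})}{f_i(x,a_i)}\approx e^{\pm2}\qquad\text{and}\qquad\frac{f_i(x\pm L^{-1},a_i)}{f_i(x,a_i)}\approx1.
\end{equation*}
It follows that
\begin{equation*}
\E_{\Q_i}[\cosh X_i]\to1,\qquad \E_{\Q_i}[\cosh X_i']\to1.
\end{equation*}
Since $\cosh t\ge1+t^2/2$, both $X_i$ and $X_i'$ tend to $0$ in mean square under $\Q_i$. Now
\begin{equation*}
\frac{u_i+v_i}{\sqrt L}=2X_i+4,\qquad \frac{u_i-v_i}{\sqrt L}=\frac{2X_i'}{X_i+2},
\end{equation*}
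so $u_i/\sqrt L$ and $v_i/\sqrt L$ tend to $2$ in probability. Hence $\kappa/L\to\frac12\cdot4\cdot4=8$ in probability under $\Q_1\otimes\Q_2$. Moreover,
\begin{equation*}
0\le\frac{\kappa}{L}\le\frac{(u_1+u_2+v_1+v_2)^2}{8L}=\frac12(X_1+X_2+4)^2\le16+(X_1+X_2)^2,
\end{equation*}
and the mean of $(X_1+X_2)^2$ tends to $0$. Bounded convergence, applied to $\min(\kappa/L,16)$, gives \eqref{eq:kappa}. This proves Lemma~\ref{lm:slope} and completes the proof of Theorem~\ref{thm:rigidity}. \qed

\end{document}
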